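\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Infinitely many solutions for the fractional Gelfand problem]{Infinitely many solutions for the fractional Gelfand problem in nonradial domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $(-\Delta)^su=\lambda e^u$ in smooth domains of $\R^n$ that are convex in the coordinate directions and symmetric about the coordinate hyperplanes. We assume that $\log|x|^{-2s}$ is unstable, which is the case for all $s\in(0,1)$ if $2\leq n\leq 7$.

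Our main result is that, for an open and dense set of such domains, there are infinitely many classical solutions for one and the same value of $\lambda$. An analytic deformation of the ball contains at most finitely many exceptional domains. We also show that, in every domain of the class, large solutions converge to singular solutions with a single, asymptotically radial, singularity.
\end{abstract}

\maketitle

\section{Introduction and results}

Given $s\in(0,1)$, $\lambda>0$, and a bounded smooth domain $\Omega\subset\R^n$ with $n\geq2$, we look for solutions of
\begin{equation}\label{pb}
\left\{\begin{array}{rcll}(-\Delta)^su&=&\lambda e^u&\textrm{in }\Omega\\
u&=&0&\textrm{in }\R^n\setminus\Omega,\end{array}\right.
\end{equation}
where
\[(-\Delta)^su(x)=c_{n,s}\,{\rm PV}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy.\]
Bounded solutions are smooth in $\Omega$ and continuous in $\R^n$, and we call them classical. The question addressed here is how many of them there are.

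For $s=1$ and $\Omega=B_1$ the answer is due to Gelfand \cite{Gelfand} and Joseph-Lundgren \cite{JL}. If $3\leq n\leq9$, the solutions form a curve that oscillates around a singular solution, and for $\lambda=2(n-2)$ there are infinitely many of them. If $n\geq10$, there is at most one for each $\lambda$. The proof is a phase plane analysis.

The dichotomy between $n\leq 9$ and $n\geq10$ reflects the stability of the singular solution. For the fractional Laplacian, $\log|x|^{-2s}$ solves the equation in $\R^n$ with $\lambda$ equal to
\[\lambda_0=2^{2s}\frac{\Gamma\left(\frac n2\right)\Gamma(1+s)}{\Gamma\left(\frac{n-2s}2\right)},\]
and Ros-Oton and Serra \cite{RS-ext} showed that it is unstable exactly when
\begin{equation}\label{cond}
\frac{\Gamma\left(\frac n2\right)\Gamma(1+s)}{\Gamma\left(\frac{n-2s}2\right)}>\frac{\Gamma^2\left(\frac{n+2s}4\right)}{\Gamma^2\left(\frac{n-2s}4\right)}.
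\end{equation}
This covers all $s$ for $n\leq7$, the range $s>0.282...$ for $n=8$, and $s>0.632...$ for $n=9$.

Let us call a bounded smooth domain \emph{admissible} if, for each $i$, it is symmetric about $\{x_i=0\}$ and convex in the $x_i$-direction. Ros-Oton \cite{RO} proved that under \eqref{cond} the extremal solution of \eqref{pb} is bounded in every admissible domain. Thus the branch of minimal solutions reaches a first turning point. The regularity of stable solutions has advanced much since then \cite{CFRS,SP,CSP}, and Xiao \cite{Xiao} has recently reached the optimal range of dimensions for all nonnegative convex nonlinearities. These results do not count the unstable solutions, whose existence is singled out in \cite{RO} as a more delicate question.

We prove that the same condition \eqref{cond}, in the same class of domains, generically produces Gelfand's infinite multiplicity.

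To state this we need three definitions. A \emph{singular solution} is a function $u$, even in each variable and bounded outside every neighborhood of the origin, which is the Green potential of $\lambda e^u$ in $\Omega$ and satisfies
\[\lim_{x\to0}|x|^{2s}\lambda e^{u(x)}=\lambda_0.\]
Next, admissible domains are strictly star-shaped. They are the sets $\{N<1\}$, where $N$ is positive and smooth in $\R^n\setminus\{0\}$, homogeneous of degree one, and a nondecreasing function of each $|x_i|$. We identify $\Omega$ with the restriction of $N$ to $S^{n-1}$. A family $\Omega_\alpha$, $0\leq\alpha\leq1$, is \emph{analytic} if $\alpha\mapsto N_\alpha\in C^1(S^{n-1})$ is real analytic in a neighborhood of $[0,1]$. Finally, \eqref{cond} holds if and only if there is $\omega>0$, necessarily unique, such that
\[2^{2s}\left|\frac{\Gamma\left(\frac{n+2s}4+\frac{i\omega}2\right)}{\Gamma\left(\frac{n-2s}4+\frac{i\omega}2\right)}\right|^2=\lambda_0.\]

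\begin{thm}\label{th1}
Let $n\geq2$ and $s\in(0,1)$ satisfy \eqref{cond}. There is a set $\mathcal G$ of admissible domains with the following properties.
\begin{itemize}
\item[(i)] Within the admissible domains, $\mathcal G$ is open in the $C^1$ topology and dense in the $C^\infty$ topology. If $\Omega_\alpha$ is an analytic family of admissible domains with $\Omega_0=B_1$, then $\Omega_\alpha\in\mathcal G$ for all but finitely many $\alpha\in[0,1]$.
\item[(ii)] If $\Omega\in\mathcal G$, then \eqref{pb} has a singular solution $(\lambda_\infty,u_\infty)$ and a continuous curve $(\lambda_\eps,u_\eps)$, $0<\eps<\eps_0$, of classical solutions with $\lambda_\eps e^{u_\eps(0)}=\eps^{-2s}$. As $\eps\to0$, we have $u_\eps\to u_\infty$ locally uniformly in $\R^n\setminus\{0\}$ and
\begin{equation}\label{osc}
\lambda_\eps=\lambda_\infty+A\,\eps^{\frac{n-2s}2}\bigl(\cos(\omega\log\eps+\vartheta)+o(1)\bigr)
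\end{equation}
for some $A>0$ and $\vartheta\in\R$.
\end{itemize}
In particular, if $\Omega\in\mathcal G$ then \eqref{pb} has infinitely many classical solutions for $\lambda=\lambda_\infty$. For $\lambda$ near $\lambda_\infty$ it has at least $\frac{2\omega}{\pi(n-2s)}\log\frac1{|\lambda-\lambda_\infty|}-C$ of them.
\end{thm}

For example, for each $s\in(0,1)$ there are infinitely many solutions, for some $\lambda$, in every planar ellipse whose ratio of axes avoids a locally finite subset of $[1,\infty)$. We do not know whether exceptional domains really occur, and we do not prove that the curve in (ii) is connected to the minimal branch.

Our second result has no exceptional domains.

\begin{thm}\label{th2}
Let $n\geq2$ and $s\in(0,1)$ satisfy \eqref{cond}, and let $\Omega$ be admissible. Then all classical solutions of \eqref{pb} satisfy $\lambda e^u\leq C|x|^{-2s}$, with $C=C(n,s,\Omega)$. If $(\lambda_k,u_k)$ are classical solutions with $\|u_k\|_{L^\infty}\to\infty$, then a subsequence converges, locally uniformly in $\R^n\setminus\{0\}$, to a singular solution. Such sequences exist, and hence every admissible domain carries a singular solution.
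\end{thm}

The closest earlier works on nonradial domains concern the Laplacian. Dancer \cite{Dancer} and Dancer-Farina \cite{DF} used Liouville theorems for solutions of finite Morse index to obtain infinitely many bifurcation points when $3\leq n\leq9$. This does not give many solutions for a fixed $\lambda$, since a curve can turn infinitely often and still meet each level a bounded number of times. R\'eba\"{\i} \cite{Rebai} constructed solutions with isolated singularities for $n=3$, and D\'avila-Dupaigne \cite{DD} found singular solutions in small perturbations of the ball for $n\geq4$. For $s<1$, Hyder-Yang \cite{HY} proved a monotonicity formula and a Liouville theorem, and we use both.

The proof has three parts. The first is the observation that a homogeneous solution which decreases in each $|x_i|$ must be radial. Its derivatives give $n$ stability inequalities, one in each half-space. We test them with the coordinate functions and add, as in Hersch's eigenvalue estimate \cite{Hersch}. The equation shows that the sum is an equality, and this forces radial symmetry. Theorem \ref{th2} and the compactness of the set of singular solutions follow.

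The second part produces a nondegenerate singular solution. For local equations one would combine Sard's theorem with unique continuation from the boundary, but a boundary unique continuation principle of that kind is not available for $(-\Delta)^s-V$. Instead, we deform the ball and show that the number of nondegenerate singular solutions stays odd. This relies on the structure of real analytic curves, as in the bifurcation theory of Dancer and Buffoni-Toland \cite{BT}. To start the deformation we use a version, for singular potentials, of the uniqueness argument of Frank-Lenzmann-Silvestre \cite{FLS}, which builds on Cabr\'e-Sire \cite{CS}.

In the third part we replace the singularity by a concentrated entire solution and compute the effect on $\lambda$. The use of indicial roots and weighted spaces follows the approach to nonlocal singular problems of \cite{ACDFGW}.

Section \ref{sec2} collects the preliminary results, and Section \ref{sec3} contains the proof of Theorem \ref{th2}. Radial solutions are treated in Section \ref{sec4}, and Theorem \ref{th1} is proved in Section \ref{sec5}.

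\section{Some preliminaries}\label{sec2}

From now on \eqref{cond} holds and $\Omega$ is admissible, with $B_{4\rho}\subset\Omega\subset B_{1/\rho}$. The word \emph{even} means even in each variable. We write $x=r\sigma$, with $r=e^t$ and $\sigma\in S^{n-1}$, and
\[L=(-\Delta)^s,\qquad a=\frac{n-2s}2,\qquad V_0=\lambda_0r^{-2s},\qquad U_0=\log V_0.\]
Thus $LU_0=V_0$ in $\R^n$. The operator $L$ acts in the sense of distributions on $L^1_s=L^1\bigl(\R^n,(1+|x|)^{-n-2s}dx\bigr)$.

A \emph{solution} is a classical or singular solution of \eqref{pb}. With each one we associate
\[\mu=\log\lambda,\qquad w=u+\mu,\qquad V=e^w,\qquad \phi=w-U_0,\]
so that $Lw=V$ and $L\phi=V_0(e^\phi-1)$ in $\Omega$.

Let $K(x)=c|x|^{-2a}$ be the fundamental solution of $L$, and set
\[If(x)=\int_{\R^n}\bigl(K(x-y)-K(y)\bigr)f(y)\,dy.\]
Let $G$ be the Green operator of $\Omega$, and let $Pv$ be the function that is $s$-harmonic in $\Omega$ and equals $v$ outside. The kernel $G(x,y)=K(x-y)-P[K(x-\cdot)](y)$ is symmetric and lies between $0$ and $K(x-y)$. By the maximum principle,
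\begin{equation}\label{green}
Gf=K*(f1_\Omega)-h,\qquad \|h\|_{C^k(B_{3\rho})}\leq C(n,s,\rho,k)\|f\|_{L^1(\Omega)}.
\end{equation}
Also, $G$ maps $L^q(\Omega)$ into a H\"older space on $\R^n$ if $q>n/2s$; see \cite{RS-ext}.

Every solution satisfies $V\leq C_0r^{-2s}$ in $\Omega$ for some $C_0$. Then \eqref{green} and the interior estimates on dyadic annuli give
\begin{equation}\label{reg}
|w(x)-w(y)|\leq C+C\left|\log\frac{|x|}{|y|}\right|\ \textrm{ in }\R^n,\qquad r^k|D^kw|\leq C_k\ \textrm{ in }B_\rho
\end{equation}
for $k\geq1$, with constants depending only on $n,s,\rho,C_0$. Moreover $u\in H^s(\R^n)$. Near $\partial\Omega$ it is $C^s$ and satisfies $|\nabla u|\leq C\,{\rm dist}(x,\partial\Omega)^{s-1}$; see \cite{RS-Dir}.

For classical solutions, the monotonicity in the next lemma is contained in \cite{JW}.

\begin{lem}\label{lem-half}
Let $u$ be a solution, $H=\{x_i>0\}$, and $g=-\partial_iu$. Then $u$ is even and $g>0$ in $\Omega\cap H$. If $\Omega=B_1$, then $u$ is radial. Moreover, if $\psi\in H^s(\R^n)$ is odd in $x_i$ and vanishes outside $\Omega$, then
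\begin{equation}\label{picone}
\|L^{1/2}\psi\|_{L^2}^2-\int_\Omega V\psi^2\geq\iint_{(\Omega\cap H)^2}J(x,y)\,g(x)g(y)\left(\frac\psi g(x)-\frac\psi g(y)\right)^2.
\end{equation}
Here $J(x,y)=c_{n,s}(|x-y|^{-n-2s}-|x-\bar y|^{-n-2s})>0$, and $\bar y$ is the reflection of $y$ in $\partial H$.
\end{lem}

\begin{proof}
We check that the singularity does not affect the moving planes. For $\tau>0$ let $x^\tau$ be the reflection in $\{x_i=\tau\}$, and put $v=u(x^\tau)-u(x)$ and $\varphi=v^-1_{\{x_i>\tau\}}$. The function $\varphi$ vanishes outside $\Omega$. Testing the equation for the antisymmetric function $v$ with $\varphi$ gives
\[\|L^{1/2}\varphi\|_{L^2}^2\leq\int\bigl(V(x)-V(x^\tau)\bigr)\varphi\leq\int V\varphi^2\leq C_0\tau^{-2s}\int\varphi^2.\]
By the Sobolev inequality, $\varphi=0$ whenever $\{\varphi>0\}$ has small measure. If $\varphi=0$, then $v>0$ in $\Omega\cap\{x_i>\tau\}$, because $v\not\equiv0$ and at a zero of $v$ we would have $0=Lv<0$. Hence the plane can be moved down to $\tau=0$. The same evaluation at a zero, applied to $Lg=Vg$, gives $g>0$. In the ball, all directions can be used.

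If $\psi$ is smooth with compact support in $\Omega\setminus\partial H$, the left-hand side of \eqref{picone} equals $2\int_H(\psi L\psi-\psi^2Lg/g)$. Symmetrizing in $x$ and $y$, we get \eqref{picone} with equality. Such $\psi$ are dense among the odd functions, and we conclude by Hardy's inequality and Fatou's lemma.
\end{proof}

We turn to the linearization at $U_0$. If $Y_\ell$ is a spherical harmonic of degree $\ell$ and $-n<\re z<2s$, then $L(r^zY_\ell)=\Lambda_\ell(z)r^{z-2s}Y_\ell$ in $\R^n\setminus\{0\}$, where
\[\Lambda_\ell(z)=2^{2s}\frac{\Gamma\left(\frac{\ell-z}2+s\right)\Gamma\left(\frac{n+\ell+z}2\right)}{\Gamma\left(\frac{\ell-z}2\right)\Gamma\left(\frac{n+\ell+z}2-s\right)};\]
see for instance \cite{ACDFGW}. In particular,
\[\Lambda_1(-1)=\lambda_0,\qquad \Lambda_2(0)=\frac n{n-2s}\lambda_0.\]
We fix once and for all $\delta>0$ such that $3\delta<\min\{s,a\}$ and $\Lambda_2(3\delta)>\lambda_0$, and we put
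\[z_0=-a+i\omega.\]

\begin{lem}\label{lem-roots}
In the strip $-n<\re z<2s$, the only roots of $\Lambda_0=\lambda_0$ are $z_0$ and $\bar z_0$, and they are simple. For $\the0\leq\theta\leq1$, the equation $\Lambda_0=\theta\lambda_0$ has no roots with $0<\re z<2s$. If $\ell\geq2$ and $-2a<\re z<3\delta$, then $|\Lambda_\ell(z)|\geq\Lambda_2(3\delta)>\lambda_0$.
\end{lem}

\begin{proof}
With $b_k=\ell+a+2k$, the product formula for $\Gamma$ gives
\[\Lambda_\ell(-a+\zeta)=\Lambda_\ell(-a)\prod_{k\geq0}\frac{1-\zeta^2/b_k^2}{1-\zeta^2/(b_k+2s)^2}.\]
If $\zeta^2\notin\R$, the argument of the product is, up to sign, the total angle under which the disjoint intervals $(b_k^2,(b_k+2s)^2)$ are seen from $\zeta^2$. This angle lies in $(0,\pi)$, so the product is not real. As $\zeta^2$ runs over $(-\infty,b_0^2]$, the product decreases from $+\infty$ to $0$ with nonzero derivative. It is negative on $(b_0^2,(b_0+2s)^2)$. Since \eqref{cond} says that $\Lambda_0(-a)<\lambda_0$, the claims on $\Lambda_0$ follow.

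Finally, $1/\Lambda_\ell(z)=2^{-2s}\Gamma(s)^{-2}B(\frac{\ell-z}2,s)B(\frac{\ell+z}2+a,s)$. The integral formula for the Beta function gives $|\Lambda_\ell(z)|\geq\Lambda_2(\re z)$, and the monotonicity above gives $\Lambda_2(\re z)\geq\Lambda_2(3\delta)$.
\end{proof}

Let $X_\gamma$ be the space of even functions on $\R^n$ with $\|f\|_\gamma=\|r^{-\gamma}f\|_{L^\infty}<\infty$, and let $X_\gamma(\Omega)$ be the analogous space on $\Omega$. We will use the following choices of a class of functions, a number $\theta$, and an interval $\mathcal J$.
\begin{itemize}
\item[(a)] Radial functions, with $\theta=1$ and $\mathcal J=(-a,2s)$ or $(-n,-a)$; or with $\theta\in[0,1]$ and $\mathcal J=(0,2s)$.
\item[(b)] Even functions with zero mean on every sphere $\partial B_r$, with $\theta\in[0,1]$ and $\mathcal J=(-2a,3\delta)$.
\item[(c)] All even functions, with $\theta=1$ and $\mathcal J=(-a,3\delta)$; or with $\theta\in[0,1]$ and $\mathcal J=(0,3\delta)$.
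\end{itemize}

\begin{lem}\label{lem-R}
In each of these cases, for $\gamma\in\mathcal J$ and $f\in X_\gamma$ in the given class, the equation
\[L\psi-\theta V_0\psi=V_0f\quad\textrm{in }\R^n\setminus\{0\}\]
has a unique solution $\psi=Rf\in X_\gamma$ in that class. The operator $R$ is bounded, and it is given by a kernel that does not depend on $\gamma\in\mathcal J$.
\end{lem}

\begin{proof}
On the component of degree $\ell$ of $e^{-\gamma t}\psi$, the operator $r^{2s}(L-\theta V_0)$ acts as the Fourier multiplier $\Lambda_\ell(\gamma+i\tau)-\theta\lambda_0$ in the variable $t$. Only even $\ell$ occur, so Lemma \ref{lem-roots} gives uniqueness.

In case (a), Stirling's formula shows that $\lambda_0/(\Lambda_0(\gamma+i\tau)-\theta\lambda_0)$ is a smooth symbol of order $-2s$. Hence it is the Fourier transform of an integrable function $e^{-\gamma t}k(t)$. By Cauchy's theorem, $k$ does not depend on $\gamma\in\mathcal J$.

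In case (b), note that $f\mapsto K*(V_0f)$ is the convolution on $\R\times S^{n-1}$ with kernel $\lambda_0K(e^t\sigma-\sigma')$. Symmetrize this kernel under $\sigma'\mapsto-\sigma'$, subtract its mean in $\sigma'$, and call $T$ the resulting operator. Its kernel, multiplied by $e^{-\gamma t}$, belongs to the commutative Banach algebra of integrable kernels depending only on $t$ and $\sigma\cdot\sigma'$. The characters of this algebra are given by the action on $e^{i\tau t}Y_\ell$. On $T$ they take the values $0$ and $\lambda_0/\Lambda_\ell(\gamma+i\tau)$, $\ell\geq2$. So $T$ has spectral radius less than one, and $R=\sum_{j\geq0}\theta^jT^{j+1}$.

Case (c) is the sum of the other two.
\end{proof}

\begin{lem}\label{lem-improve}
In each of the cases {\rm(a)--(c)}, let $\psi\in L^1_s$ belong to the given class and be a smooth solution of $L\psi=W\psi$ in a punctured neighborhood of the origin. Here $W$ is even, and radial in cases {\rm(a)} and {\rm(b)}. Assume that, as $x\to0$, $W/V_0\to\theta$ and $\psi=O(r^\gamma)$ for some $\gamma\in\mathcal J$. Then $\psi=O(r^{\gamma'})$ for all $\gamma'\in\mathcal J$.

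The same statement holds in a neighborhood of infinity.
\end{lem}

\begin{proof}
Take a smooth radial cutoff $\zeta$, equal to one near the origin (or near infinity), such that $\beta=(W/V_0-\theta)1_{{\rm supp}\,\zeta}$ is uniformly small. The commutator $e=L(\zeta\psi)-\zeta L\psi$ is $O((1+r)^{-n-2s})$, so $e/V_0\in X_\gamma\cap X_{\gamma'}$. By Lemma \ref{lem-R},
\[(1-R\beta)(\zeta\psi)=R(e/V_0).\]
The Neumann series for $(1-R\beta)^{-1}$ converges in both $X_\gamma$ and $X_{\gamma'}$.
\end{proof}

\begin{lem}\label{lem-fred}
Let $W$ be even, and assume that $W/V_0$ is bounded and has limits $\theta_-,\theta_+\in[0,1]$ at the origin and at infinity. Then $\psi\mapsto\psi-I(W\psi)$ is Fredholm of index zero on $X_\delta$. If $W$ is radial, the same holds on the radial functions of $X_\delta$.
\end{lem}

\begin{proof}
After conjugation with $r^\delta$, the operator $Tf=I(V_0f)$ is a convolution on $\R\times S^{n-1}$ with integrable kernel. Let $1_-$ and $1_+$ be the characteristic functions of $\{t<0\}$ and $\{t>0\}$. Approximating the kernel by continuous kernels of compact support, we see that the commutators $[T,1_\pm]$ are compact. So is $T\beta$, whenever $\beta$ is bounded and tends to zero at both ends.

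Thus, modulo compact operators, our map is $\sum_\pm(1-\theta_\pm T)1_\pm$. By Lemma \ref{lem-R}, $1-\theta T$ has the inverse $1+\theta R$, and $\sum_\pm(1-\theta_\pm T)^{-1}1_\pm$ is a parametrix. Replacing $W$ by $\kappa W$, $0\leq\kappa\leq1$, shows that the index is zero.
\end{proof}

\section{The behavior of large solutions}\label{sec3}

In this section all constants depend only on $n$, $s$, and $\rho$. We need the following Liouville theorem.

\begin{prop}[\cite{HY}]\label{prop-HY}
Assume \eqref{cond}. There is no smooth solution $v\in L^1_s$ of $Lv=e^v$ in $\R^n$ such that $\int e^v\psi^2\leq\|L^{1/2}\psi\|_{L^2}^2$ for all $\psi\in C_c^\infty(\R^n)$.
\end{prop}

\begin{lem}\label{lem-upper}
Every solution satisfies $V\leq Cr^{-2s}$ in $\Omega$.
\end{lem}

\begin{proof}
If $x\in B_{3\rho}$ and $d\leq|x|/(8\sqrt n)$, then $B_{4d}(x)$ misses one of the coordinate hyperplanes. We use \eqref{picone} with the odd extension of a cutoff function, and find
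\begin{equation}\label{morrey}
\int_{B_d(x)\cap\Omega}V\leq Cd^{n-2s}.
\end{equation}
Summing over dyadic annuli, we get \eqref{morrey} for all $x\in B_{2\rho}$ and $d\leq\rho$. Since $V$ decreases along rays, $\int_\Omega V\leq C$, and so \eqref{morrey} holds for all $d>0$. For the same reason it suffices to prove the lemma in $B_\rho$.

Suppose that $|y_k|^{2s}V_k(y_k)\to\infty$ for a sequence of solutions and points $y_k\in B_\rho$. Let $d_k(x)=|y_k|/2-|x-y_k|$, let $x_k$ maximize $d_kV_k^{1/2s}$ in $B_{|y_k|/2}(y_k)$, and put $r_k=V_k(x_k)^{-1/2s}$. Then $|x_k|/r_k\to\infty$, and
\[v_k(x)=w_k(x_k+r_kx)-w_k(x_k)\]
satisfies $e^{v_k}\leq4$ in balls that exhaust $\R^n$. By \eqref{green}, $v_k=If_k+o(1)$ locally uniformly, where $f_k$ is the restriction of $e^{v_k}$ to the rescaled domain.

The kernel of $I$ is $O(|y|^{2s-n-1})$ at infinity, so \eqref{morrey} controls the tails uniformly. Hence a subsequence converges locally uniformly to a function $v=Ie^v$, with $e^v\leq4$ and $|v|\leq C\log(2+|x|)$. Thus $v$ is smooth and $Lv=e^v$.

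Given $\psi\in C^\infty_c(\R^n)$, we use in \eqref{picone} the odd extension of $\psi((x-x_k)/r_k)$ across the coordinate hyperplane farthest from $x_k$. After rescaling, the interaction between the two copies tends to zero. Therefore $v$ is stable, which contradicts Proposition \ref{prop-HY}.
\end{proof}

It follows that $\lambda\leq C$, that $0\leq u\leq C$ outside $B_\rho$, and that \eqref{reg} holds uniformly. We define $\eps=e^{-w(0)/2s}$ for classical solutions, and $\eps=0$ for singular ones. The next bound sharpens \cite[Lemma 3.1]{RO}.

\begin{lem}\label{lem-lower}
There is $r_0>0$ such that $\phi(x)\geq-C$ whenever $\eps<|x|<r_0$.
\end{lem}

\begin{proof}
We claim that, for some $M$ and $r_0$,
\[|x|<r_0\ \textrm{ and }\ \phi(x)\leq-M\quad\Longrightarrow\quad|x||\nabla w(x)|\leq s.\]
Indeed, let $x_k\to0$ and $\phi_k(x_k)\to-\infty$. By \eqref{reg}, the functions $|x_k|^{2s}V_k(|x_k|\,\cdot)$ tend to zero pointwise. They are bounded by $Cr^{-2s}$ in the rescaled domains. Then \eqref{green} and \eqref{reg} give $w_k(|x_k|\,\cdot)-w_k(x_k)\to0$ in $C^1_{\rm loc}(\R^n\setminus\{0\})$, and the claim follows.

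Now let $|x|<r_0$ and $\phi(x)\leq-M$. By the claim, $\partial_t\phi\geq s$ on the whole segment from $0$ to $x$. So the solution is classical, and by \eqref{reg} we have $V(y)\leq C|x|^{-s}|y|^{-s}$ for $|y|<|x|$. Inserting this and Lemma \ref{lem-upper} in \eqref{green}, we obtain $w(0)\leq w(x)+C$. That is, $\phi(x)\geq2s\log(|x|/\eps)-C$.
\end{proof}

The key step is the following rigidity result.

\begin{lem}\label{lem-rigid}
Let $\phi$ be an even solution of $L\phi=V_0(e^\phi-1)$ in $\R^n\setminus\{0\}$ such that $r^kD^k\phi$ is bounded for every $k\geq0$. If $U_0+\phi$ is nonincreasing in each $|x_i|$, then $\phi\equiv0$.
\end{lem}

\begin{proof}
\emph{Step 1.} Assume first that $\phi=\phi(\sigma)$. The average of $\phi$ over rotations is constant, so $L\phi$ has zero spherical means. Hence
\begin{equation}\label{mean}
\int_{S^{n-1}}(e^\phi-1)=0.
\end{equation}

Define $\mathcal P$ by $L(r^{-1}\psi(\sigma))=r^{-1-2s}\mathcal P\psi(\sigma)$. Then
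\[\mathcal P\psi(\sigma)=\Lambda_0(-1)\psi(\sigma)+{\rm PV}\int_{S^{n-1}}k(\sigma\cdot\sigma')\bigl(\psi(\sigma)-\psi(\sigma')\bigr)d\sigma',\]
where
\[k(\xi)=c_{n,s}\int_0^\infty\frac{r^{n-2}\,dr}{(1+r^2-2r\xi)^{(n+2s)/2}}\]
is strictly increasing.

Write $-\partial_i(U_0+\phi)=r^{-1}g_i(\sigma)$. The function $g_i$ is odd in $\sigma_i$, is nonnegative in $\{\sigma_i>0\}$, equals $2s$ at the pole, and solves $\mathcal Pg_i=\lambda_0e^\phi g_i$. The argument of Lemma \ref{lem-half}, with $J$ replaced by $k(\sigma\cdot\sigma')-k(\sigma\cdot\bar\sigma')>0$, shows that $g_i>0$ in that hemisphere and that
\[Q(\psi)=\int_{S^{n-1}}\bigl(\psi\mathcal P\psi-\lambda_0e^\phi\psi^2\bigr)\geq0\quad\textrm{for all smooth $\psi$ odd in }\sigma_i.\]
Since $\mathcal P\sigma_i=\Lambda_1(-1)\sigma_i=\lambda_0\sigma_i$, we deduce from \eqref{mean} that
\[\sum_{i=1}^nQ(\sigma_i)=\lambda_0\int_{S^{n-1}}(1-e^\phi)=0.\]
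So each $\sigma_i$ minimizes $Q$ among functions odd in $\sigma_i$. The Euler-Lagrange equation is $(1-e^\phi)\sigma_i=0$, and hence $\phi=0$.

\emph{Step 2.} In general we use the monotonicity formula of \cite{HY}, in the following form. Let $\Phi$ be the Caffarelli-Silvestre extension \cite{CafS} of $\phi$, written in the variables $(t,\xi)\in\R\times S^n_+$. With $m=\xi_{n+1}^{1-2s}$, it solves
\[m(\Phi_{tt}+2a\Phi_t)+{\rm div}_\xi(m\nabla_\xi\Phi)=0,\qquad d_s\,m\,\partial_\nu\Phi=\lambda_0(e^\phi-1)\ \textrm{ on }\partial S^n_+,\]
where $d_s>0$. Multiplying by $\Phi_t$, we find that
\[E(t)=\frac{d_s}2\int_{S^n_+}m\bigl(|\nabla_\xi\Phi|^2-\Phi_t^2\bigr)-\lambda_0\int_{S^{n-1}}(e^\phi-1-\phi)\]
satisfies $E'=2ad_s\int m\Phi_t^2$.

By the bounds on $\phi$, the function $E$ is bounded. If $t_k\to\pm\infty$, a subsequence of $\phi(t+t_k,\sigma)$ converges smoothly on compact sets. The limit satisfies the hypotheses of the lemma and has constant energy $E(\pm\infty)$. It is therefore independent of $t$, and it vanishes by Step 1. Thus $E(\pm\infty)=0$. Hence $\Phi_t\equiv0$, and Step 1 applies to $\phi$ itself.
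\end{proof}

\begin{prop}\label{prop-neck}
For each $\eta>0$ there is $M=M(n,s,\rho,\eta)$ such that every solution satisfies $|\phi|\leq\eta$ for $M\eps<|x|<1/M$. Moreover, singular solutions satisfy
\begin{equation}\label{apriori}
|\mu|\leq C\qquad\textrm{and}\qquad|\phi|\leq Cr^{2\delta}\quad\textrm{in }\Omega.
\end{equation}
\end{prop}

\begin{proof}
Consider a sequence of solutions and radii $r_k\to0$ with $\eps_k/r_k\to0$. By Lemmas \ref{lem-upper} and \ref{lem-lower} and by \eqref{reg}, a subsequence of $\phi_k(r_k\,\cdot)$ converges in $L^1_s$, and smoothly away from the origin, to a function as in Lemma \ref{lem-rigid}. The limit is zero, which proves the first claim.

For a singular solution, both $\phi$ and $u$ are bounded on a sphere of fixed small radius, so $|\mu|\leq C$. Also, $L\phi=W\phi$ with $W=V_0\int_0^1e^{\kappa\phi}d\kappa$. We apply Lemma \ref{lem-improve} in case (c), with $\gamma=0$ and $\gamma'=2\delta$. By the first claim, the same cutoff works for all singular solutions. By \eqref{reg}, the bound on the commutator is uniform. This gives \eqref{apriori}.
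\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The upper bound is Lemma \ref{lem-upper}. If $\|u_k\|_{L^\infty}\to\infty$, then $\|V_k\|_{L^\infty}\to\infty$, that is, $\eps_k\to0$. As in the previous proof, $\mu_k$ is bounded. The functions $u_k=GV_k$ are equicontinuous away from the origin. So a subsequence converges, and the limit satisfies $u=G(\lambda e^u)$ by dominated convergence. By Proposition \ref{prop-neck}, it is a singular solution.

Finally, $u\mapsto Ge^u$ is compact on $C(\overline\Omega)$. By the Leray-Schauder continuation theorem, the solutions of $u=\lambda Ge^u$ with $\lambda\geq0$ form an unbounded set. Since $\lambda\leq C$, they are unbounded in $L^\infty$.
\end{proof}

\section{Radial solutions}\label{sec4}

Let $Y=\R\oplus X_\delta(\Omega)$, where $\R$ stands for the constant functions. For a singular solution we define
\[\A:X_\delta(\Omega)\times\R\longrightarrow Y,\qquad\A(\chi,\nu)=\chi-\nu-G(V\chi).\]
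Here $\chi$ represents a variation of $w$, and $\nu$ a variation of $\mu$. We call the solution \emph{nondegenerate} if $\A$ is injective.

By \eqref{green} and the H\"older estimates, $f\mapsto Gf-I(f1_\Omega)$ is compact from $X_{\delta-2s}(\Omega)$ to $Y$. Lemma \ref{lem-fred}, with $W=V1_\Omega$, then shows that $\A$ is Fredholm of index zero. The same holds if $V$ is replaced by a bounded potential. Thus, for nondegenerate solutions, $\A$ is an isomorphism.

The next lemma replaces the uniqueness theorem for ODEs. As in \cite{CS,FLS}, the idea is to multiply the equation by $\psi'$ and integrate in $dr$.

\begin{lem}\label{lem-unique}
Let $b\in\{1,\infty\}$. Let $W$ be radial, positive, and smooth in $B_b\setminus\{0\}$, with $W'<0$ and $W/V_0\to\theta\in[0,1]$ at the origin. Assume that $D^kW=O(r^{-2s-k})$ for all $k\geq0$ at the origin, and also at infinity if $b=\infty$.

Let $\psi\in X_\delta$ be radial and solve $L\psi=W\psi$ in $B_b\setminus\{0\}$. If $b=1$, assume that $\psi$ is constant outside $B_1$ and belongs to $H^s\cap W^{1,1}$ near $\partial B_1$. Then $\psi\equiv0$.
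\end{lem}

\begin{proof}
By Lemma \ref{lem-improve}, $\psi=O(r^{3s/2})$ at the origin. Since $\delta<s$, the function $e^{-st}\psi(e^t)$ decays exponentially at both ends. By the interior estimates, so does its derivative. Hence
\[q(t)=-r^{1-s}\psi'(r)\in L^1(\R)\cap H^{s-1}(\R),\]
and $f(t)=r^sL\psi\in H^{-s}(\R)$ satisfies $\hat f(\tau)=M(s+i\tau)\hat q(\tau)$, where
\[M(z)=-\frac{\Lambda_0(z)}z=2^{2s-1}\frac{\Gamma\left(s-\frac z2\right)\Gamma\left(\frac{n+z}2\right)}{\Gamma\left(1-\frac z2\right)\Gamma\left(\frac{n+z}2-s\right)}.\]

For $\tau>0$, the function
\[p(y)=\im\frac{\Gamma'}{\Gamma}\Bigl(y+\frac{i\tau}2\Bigr)=\sum_{k\geq0}\frac{\tau/2}{(y+k)^2+\tau^2/4}\]
is positive and decreasing in $y>0$. Since $n\geq2$,
\[0<\arg M(s+i\tau)=\int_{s/2}^{1-s/2}p+\int_{(n-s)/2}^{(n+s)/2}p\leq\int_{s/2}^{1+s/2}p=\arg(s+i\tau)<\frac\pi2.\]

For $\eta>0$ let $q_\eta=(1-\eta\partial_t)^{-1}q$. This function belongs to $H^s(\R)$, is supported in $\{t\leq\log b\}$, and tends to $q$ in $L^1$. The bound on $\arg M$ gives
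\[\int_{-\infty}^{\log b}r^sW\psi\,q_\eta\,dt=\langle f,q_\eta\rangle=\frac1{2\pi}\int_\R\re\left(\frac{M(s+i\tau)}{1+i\eta\tau}\right)|\hat q|^2d\tau\geq0.\]
Since $r^sW\psi$ is bounded, we can let $\eta\to0$ and obtain
\[0\leq-\int_0^bW\psi\psi'\,dr=-\frac12\lim_{r\uparrow b}W\psi^2+\frac12\int_0^bW'\psi^2\,dr.\]
As $W'<0$, this forces $\psi\equiv0$.
\end{proof}

\begin{prop}\label{prop-ball}
In $\Omega=B_1$ there is exactly one singular solution $(\lambda,u)$, and it is nondegenerate.
\end{prop}

\begin{proof}
Existence follows from Theorem \ref{th2}. If $w_1$ and $w_2$ come from two singular solutions, they are radially decreasing, and $w_1-w_2\in X_\delta$ by \eqref{apriori}. Lemma \ref{lem-unique}, with $W=\int_0^1e^{\kappa w_1+(1-\kappa)w_2}d\kappa$, gives $w_1=w_2$.

Let $\A(\chi,\nu)=0$, and extend $\chi$ by $\nu$ outside $B_1$. For a unit vector $e$, let $\psi$ be the difference between $\chi$ and its reflection in $e^\perp$. Then $\psi=G(V\psi)\in H^s(\R^n)$, so the left-hand side of \eqref{picone}, for the direction $e$, vanishes. Thus $\psi$ is a multiple of $\partial_eu$. Under $x\mapsto-x$ the first function is even and the second is odd, so $\psi=0$.

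Hence $\chi$ is radial. The boundary and interior estimates of \cite{RS-Dir} give $|\chi'|\leq C(1-r)^{s-1}$ near $\partial B_1$. Lemma \ref{lem-unique} then yields $\chi\equiv0$ and $\nu=0$.
\end{proof}

We also need the entire solution that will replace the singularity.

\begin{prop}\label{prop-entire}
There is a smooth radially decreasing solution $U_1$ of $LU_1=e^{U_1}$ in $\R^n$, with $U_1(0)=0$, that has the following properties.
\begin{itemize}
\item[(i)] With $V_1=e^{U_1}$, the map $\psi\mapsto\psi-I(V_1\psi)$ is an isomorphism of $X_\delta$.
\item[(ii)] There is a complex number $c\neq0$ such that $\Theta=U_1-U_0$ satisfies
\[\Theta=\re(c\,r^{z_0})+O(r^{-a-\delta})\quad\textrm{as }r\to\infty.\]
\end{itemize}
\end{prop}

\begin{proof}
Take classical solutions in $B_1$ with $\eps_k\to0$. As in Lemma \ref{lem-upper}, a subsequence of $w_k(\eps_k\,\cdot)-w_k(0)$ converges to a radial solution $U_1=IV_1$. We have $V_1\leq CV_0$, the bounds \eqref{reg} hold in all of $\R^n$, and $\Theta\to0$ at infinity by Proposition \ref{prop-neck}. As in Lemma \ref{lem-half}, $U_1'<0$, and \eqref{picone} holds with $\Omega=\R^n$ for odd $\psi\in\dot H^s(\R^n)$.

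(i) By Lemma \ref{lem-fred}, it suffices to prove injectivity. The radial part of an element of the kernel vanishes by Lemma \ref{lem-unique}. So let $\psi$ be in the kernel and have zero spherical means. Lemma \ref{lem-improve}, in case (b), gives $\psi=O(r^{-a-\delta})$ at infinity. Hence $V_1\psi\in L^{2n/(n+2s)}$ and $\psi=K*(V_1\psi)\in\dot H^s$. The reflection argument of Proposition \ref{prop-ball} shows that $\psi$ is radial, and so $\psi=0$.

(ii) We have $L\Theta=W\Theta$, where
\[W=\int_0^1e^{\kappa U_1+(1-\kappa)U_0}d\kappa.\]
This potential satisfies $W'<0$, and $W/V_0$ tends to $0$ at the origin and to $1$ at infinity. By Lemma \ref{lem-improve}, $\Theta\in X_\gamma$ for all $\gamma\in(-a,0)$. Therefore $f=e^\Theta-1-\Theta\in X_\gamma$ for all $\gamma\in(-2a,0)$.

Let $R^+$ and $R^-$ be the operators of Lemma \ref{lem-R} for $\theta=1$ and the intervals $(-a,2s)$ and $(-n,-a)$. Then $\Theta=R^+f$. The kernels of $R^+$ and $R^-$ differ by the residues at the simple roots $z_0$ and $\bar z_0$, which are multiples of $e^{z_0t}$ and $e^{\bar z_0t}$. Thus
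\[\Theta=\re(c\,r^{z_0})+R^-f,\qquad R^-f\in X_{-a-\delta}.\]

Suppose that $c=0$. Lemma \ref{lem-improve}, now with $\mathcal J=(-n,-a)$, gives $\Theta=O(r^{\delta-n})$ at infinity. Then $\Theta=K*(W\Theta)$, and $\int W\Theta=0$ because $\Theta=o(K)$. By Fubini's theorem,
\[\int_{\R^n}W\Theta\,\bigl(\psi-I(W\psi)\bigr)=0\quad\textrm{for all }\psi\in X_\delta.\]
The integrals converge absolutely, since $\int W|\Theta|r^\delta<\infty$. By Lemmas \ref{lem-fred} and \ref{lem-unique}, the map $\psi\mapsto\psi-I(W\psi)$ is onto the radial functions of $X_\delta$. Hence $\Theta\equiv0$, which is impossible because $U_1$ is bounded above.
\end{proof}

\section{Proof of the main result}\label{sec5}

We define $\mathcal G$ as the set of admissible domains that carry a nondegenerate singular solution. We first show that $\mathcal G$ is large.

Fix an admissible domain $\Omega=\{N_*<1\}$ and a radial function $\zeta\in C^\infty_c(B_{4\rho})$ with $\zeta=1$ in $B_{3\rho}$. For even $N$ close to $N_*$ in $C^1(S^{n-1})$, the map
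\[\Psi_N(x)=x+(1-\zeta(x))\left(\frac{N_*(x)}{N(x)}-1\right)x\]
is bi-Lipschitz on $\R^n$ and takes $\Omega$ onto $\{N<1\}$. Let $G_N$ be the Green operator of $\{N<1\}$, pulled back to $\Omega$ by $\Psi_N$. Writing $w\circ\Psi_N=U_0+\phi$, we see from \eqref{apriori} that the singular solutions in an admissible domain $\{N<1\}$ are exactly the zeros of
\[\F(N,\phi,\mu)=U_0+\phi-\mu-G_N(V_0e^\phi),\qquad(\phi,\mu)\in X_\delta(\Omega)\times\R.\]

\begin{lem}\label{lem-analytic}
The map $\F$ is real analytic with values in $Y$.
\end{lem}

\begin{proof}
We have $\F(N_*,\phi,\mu)=PU_0+\phi-\mu-G(V_0(e^\phi-1))$, which is analytic with values in $Y$. So it suffices to show that $G_N-G$ depends analytically on $N$, as an operator from $X_{-2s}(\Omega)$ to $C^\delta(\overline\Omega)$.

Let $\widetilde W^{s,p}$ be the space of functions in $W^{s,p}(\R^n)=B^s_{p,p}(\R^n)$ supported in $\overline\Omega$. Since $\Omega$ is smooth, the results of Grubb \cite[Section 3]{Grubb} show that
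\[L:\widetilde W^{s,p}\longrightarrow(\widetilde W^{s,p'})^*\]
is an isomorphism for every $1<p<\infty$. Indeed, it is Fredholm with kernel and cokernel independent of $p$, and it is coercive for $p=2$. We fix $p$ with $s-n/p>\delta$.

The pullback of the Dirichlet form of $L$ has kernel $c_{n,s}k_N(x,y)|x-y|^{-n-2s}$, where
\[k_N(x,y)=\det D\Psi_N(x)\,\det D\Psi_N(y)\left(\frac{|x-y|}{|\Psi_N(x)-\Psi_N(y)|}\right)^{n+2s}.\]
The map $N\mapsto k_N\in L^\infty$ is analytic. By H\"older's inequality, so is the associated operator from $\widetilde W^{s,p}$ to $(\widetilde W^{s,p'})^*$. Inverting it, we find that $G_N:L^\infty(\Omega)\to C^\delta(\overline\Omega)$ is analytic in $N$.

Now let $f\in X_{-2s}(\Omega)$. Put $f_1=f1_{B_{\rho/2}}$ and $v=\zeta_1(K*f_1)$, where $\zeta_1\in C^\infty_c(B_{2\rho})$ is radial and equals one in $B_\rho$. Then $Lv=f_1+e$ with $e$ bounded, and
\[G_Nf=v+G_N(f-f_1-e\circ\Psi_N).\]
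Here $v$ does not depend on $N$. In $B_{3\rho}$ the map $\Psi_N$ is the identity, while outside $B_{2\rho}$ we have $e(x)=-c_{n,s}\int v(y)|x-y|^{-n-2s}dy$. Hence the operator $f\mapsto e\circ\Psi_N\in L^\infty(\Omega)$ is analytic in $N$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop-odd}
Let $\Omega_\alpha$ be an analytic family of admissible domains with $\Omega_0=B_1$. Then, for all but finitely many $\alpha\in[0,1]$, the number $\mathcal N(\alpha)$ of nondegenerate singular solutions in $\Omega_\alpha$ is finite and odd.
\end{prop}

\begin{proof}
Fix $\alpha_*\in[0,1]$ and pull everything back to $\Omega_{\alpha_*}$. Let $\alpha_k\to\alpha_*$ in $[0,1]$, and let $(\phi_k,\mu_k)$ be zeros of $\F(N_{\alpha_k},\cdot)$. By \eqref{apriori}, they are bounded in $X_{2\delta}\times\R$. By the equation, the $\phi_k$ are equicontinuous. Hence a subsequence converges in $X_\delta\times\R$ to a zero of $\F(N_{\alpha_*},\cdot)$.

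Near any such zero, the Lyapunov-Schmidt reduction and Lemma \ref{lem-analytic} turn $\F=0$ into a real analytic system
\[h(\alpha,\xi)=0,\qquad h:(\R\times\R^d,(\alpha_*,0))\to(\R^d,0).\]
A zero is nondegenerate if and only if $\det\partial_\xi h\neq0$.

Complexify $h$, and consider the irreducible components of the germ $\{h=0\}$ on which $\det\partial_\xi h\not\equiv0$. There are finitely many. By the implicit function theorem, they are curves on which $\alpha$ is not constant. So on each of them $\det\partial_\xi h$ and $\alpha-\alpha_*$ can vanish only at the base point.

If such a curve has real points accumulating at the base point, it is invariant under conjugation. Conjugation then lifts to an antiholomorphic involution of its normalization, which is a disc, and the fixed set of this involution is an arc through the center. Thus each curve contributes either no real half-branches or exactly two. Each half-branch is a graph over an interval on one side of $\alpha_*$.

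Together with the compactness above, this shows that $\mathcal N$ is finite and constant on a small interval on each side of $\alpha_*$ within $[0,1]$. If $0<\alpha_*<1$, the sum of the two values is even. By Proposition \ref{prop-ball}, compactness, and the implicit function theorem, $\mathcal N=1$ near $\alpha=0$. The result follows by covering $[0,1]$ with finitely many such neighborhoods.
\end{proof}

In the next two results, $(\phi_0,\mu_0)$ is a nondegenerate singular solution in $\Omega$, $V=V_0e^{\phi_0}$, and $\A$ is the corresponding operator. We set
\[\gamma=\delta-a\in(-a,0).\]
Since $0\leq G\leq K$, the operator $G$ is bounded from $X_{\gamma-2s}(\Omega)$ to $X_\gamma(\Omega)$.

\begin{lem}\label{lem-neg}
The map $\A:X_\gamma(\Omega)\times\R\to X_\gamma(\Omega)$ is an isomorphism.
\end{lem}

\begin{proof}
If $\A(\chi,\nu)=0$, then $\chi\in X_\delta(\Omega)$ by Lemma \ref{lem-improve}, and so $(\chi,\nu)=0$.

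Given $f\in X_\gamma(\Omega)$, take a small ball $B$ centered at the origin. With $R$ as in case (c) for $\theta=1$, put
\[\beta=(e^{\phi_0}-1)1_B,\qquad\chi_1=(1-R\beta)^{-1}R(e^{\phi_0}f1_B)\in X_\gamma.\]
Then $L\chi_1=V(\chi_1+f)$ in $B$; the origin is removable because $\chi_1=o(K)$. So
\[\A(f+\chi_1,0)-f=\chi_1-G\bigl(V(\chi_1+f)\bigr)\]
is $s$-harmonic in $B$ and bounded in $\Omega$. It therefore lies in $Y$, which is contained in the range of $\A$. Hence $f$ is in the range too.
\end{proof}

\begin{prop}\label{prop-glue}
Every nondegenerate singular solution is the limit of a curve of classical solutions as in Theorem \ref{th1}{\rm(ii)}.
\end{prop}

\begin{proof}
Let $\Theta_\eps=\Theta(\cdot/\eps)$, $U_\eps=U_0+\Theta_\eps$, and $V_\eps=e^{U_\eps}$. Then $LU_\eps=V_\eps$ and $V_\eps(0)=\eps^{-2s}$. By Proposition \ref{prop-entire}(ii),
\begin{equation}\label{theta}
\begin{split}
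&|e^{\Theta_\eps}-1|\leq C\min\{1,(\eps/r)^a\},\\
&\bigl|e^{\Theta_\eps}-1-\re(c\,\eps^{-z_0}r^{z_0})\bigr|\leq C(\eps/r)^{a+\delta}.
\end{split}
\end{equation}

\emph{Step 1: construction of the curve.} The function $u=U_\eps+\phi-\mu$ in $\Omega$, with $\phi\in X_\delta(\Omega)$, is a classical solution for $\lambda=e^\mu$ if and only if
\[\F_\eps(\phi,\mu):=PU_\eps+\phi-\mu-G\bigl(V_\eps(e^\phi-1)\bigr)=0.\]
The maps $\F_\eps:X_\delta(\Omega)\times\R\to Y$ depend continuously on $\eps>0$. Their second derivatives are bounded on bounded sets, uniformly in $\eps$. By \eqref{theta} and $|\phi_0|\leq Cr^{2\delta}$,
\[\|\F_\eps(\phi_0,\mu_0)\|_Y\leq C\eps^\delta.\]

We claim that, for small $\eps$, the derivatives
\[\A_\eps(\chi,\nu)=\chi-\nu-G(V_\eps e^{\phi_0}\chi)\]
have uniformly bounded inverses. They have index zero. So if the claim fails, there are $\eps_k\to0$ and $(\chi_k,\nu_k)$ of norm one with $\A_{\eps_k}(\chi_k,\nu_k)\to0$.

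The Green potentials above are equicontinuous, so a subsequence converges uniformly to an element of the kernel of $\A$. Hence $\nu_k\to0$ and $\|\chi_k\|_{L^\infty}\to0$. In particular, $\|(e^{\phi_0}-1)\chi_k\|_\delta\to0$. Extend $\chi_k$ by zero. Using \eqref{green} in $B_\rho$, and the uniform convergence outside $B_\rho$, we obtain
\[\|\chi_k-I(V_{\eps_k}\chi_k)\|_\delta\to0\quad\textrm{in }\R^n.\]
The norm of $X_\delta$ is homogeneous under dilations. Thus Proposition \ref{prop-entire}(i) holds for every $V_\eps$ with the same bound on the inverse. It follows that $\|\chi_k\|_\delta\to0$, a contradiction.

By the contraction principle, $\F_\eps$ has a zero $(\phi_\eps,\mu_\eps)$ that depends continuously on $\eps$ and tends to $(\phi_0,\mu_0)$. It only remains to prove \eqref{osc}.

\emph{Step 2: expansion.} Let $\chi=\phi_\eps-\phi_0$ and $\nu=\mu_\eps-\mu_0$. Subtracting the two equations,
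\[\A(\chi,\nu)=-P\Theta_\eps+G\bigl((V-V_0)(e^{\Theta_\eps}-1)\bigr)+G(V\mathcal Q),\]
where $\mathcal Q=e^{\Theta_\eps}(e^\chi-1)-\chi$. By \eqref{theta}, and since $\|\chi\|_\delta\to0$,
\[\|\mathcal Q\|_\gamma\leq C\eps^a\|\chi\|_\delta+C\|\chi\|_{L^\infty}\|\chi\|_\gamma=o(\eps^a)+o(1)\|\chi\|_\gamma.\]
Moreover $|V-V_0|\leq Cr^{2\delta-2s}$. So \eqref{theta} shows that, up to $O(\eps^{a+\delta})$ in $X_\gamma(\Omega)$, the first two terms on the right equal
\[\re(c\,\eps^{-z_0}f_*),\qquad f_*=-Pr^{z_0}+G\bigl((V-V_0)r^{z_0}\bigr)\in X_\gamma(\Omega).\]
Let $(\chi_*,\nu_*)=\A^{-1}f_*$ be the complex-valued solution given by Lemma \ref{lem-neg}. That lemma first gives $\|\chi\|_\gamma\leq C\eps^a$, and then
\[\mu_\eps-\mu_0=\re(c\,\nu_*\eps^{-z_0})+o(\eps^a).\]
Since $c\neq0$, this is \eqref{osc}, provided that $\nu_*\neq0$.

\emph{Step 3: $\nu_*\neq0$.} We have $Lr^{z_0}=V_0r^{z_0}$, and so $r^{z_0}=Pr^{z_0}+G(V_0r^{z_0})$. Hence $Z=r^{z_0}+\chi_*$ satisfies
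\[Z=\nu_*+G(VZ),\qquad Z=r^{z_0}\bigl(1+O(r^\delta)\bigr).\]
Suppose that $\nu_*=0$. We multiply by $V\bar Z$, integrate over $\Omega\setminus B_d$, and take imaginary parts. Since $G$ is symmetric,
\[\im\int_{\Omega\setminus B_d}\int_{B_d}(V\bar Z)(x)\,G(x,y)\,(VZ)(y)\,dy\,dx=0.\]
We rescale by $d$ and let $d\to0$. The integrands are dominated by a multiple of $|x|^{-a-2s}K(x-y)|y|^{-a-2s}$, which is integrable over $\{|y|<1<|x|\}$. Therefore
\begin{equation}\label{flux}
\im\iint_{|y|<1<|x|}|x|^{\bar z_0-2s}K(x-y)|y|^{z_0-2s}\,dy\,dx=0.
\end{equation}

Let $k(t)=e^{at}\int_{S^{n-1}}K(e^t\sigma-\sigma')\,d\sigma'$. This function is even in $t$, and $\hat k(\tau)=1/\Lambda_0(-a+i\tau)$. In polar coordinates, the left-hand side of \eqref{flux} equals
\[|S^{n-1}|\,\im\int_0^\infty t\,k(t)e^{-i\omega t}dt=\frac{|S^{n-1}|}2\,\hat k'(\omega).\]
This is not zero, because $z_0$ is a simple root of $\Lambda_0=\lambda_0$. The contradiction shows that $\nu_*\neq0$.
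\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{lem-analytic} and the implicit function theorem, $\mathcal G$ is open in the $C^1$ topology. The statement on analytic families follows from Proposition \ref{prop-odd}. If $\{N<1\}$ is admissible, then
\[N_\alpha=(1-\alpha)|x|+\alpha N\]
defines an analytic family of admissible domains joining it to the ball. Hence $\mathcal G$ is dense in the $C^\infty$ topology, and (i) is proved. Part (ii) is Proposition \ref{prop-glue}.

By \eqref{osc}, between two consecutive extrema of the cosine $\lambda_\eps$ takes every value $\lambda$ with $|\lambda-\lambda_\infty|\leq\eps^a/C$. These extrema are $\pi/\omega$ apart in the variable $\log\eps$. For a fixed $\lambda$, different values of $\eps$ give different solutions, since $\lambda e^{u_\eps(0)}=\eps^{-2s}$. This yields infinitely many solutions for $\lambda=\lambda_\infty$, and the stated lower bound for nearby $\lambda$.
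\end{proof}

\end{document}
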